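\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{The Complexity of Partial Commitment,\\ for Every Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A leader whose actions are observed only up to a partition can commit to a
distribution over the parts, but not to her play within a part. Conitzer
showed that her optimal solution is NP-hard to compute, even if every part
has two elements. We determine the complexity for every partition. If the
follower has $n$ actions and the leader has $k$ more actions than parts, the
problem can be solved in $\binom{n+k}{k}^{O(1)}$ times polynomial time. Under
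the Exponential Time Hypothesis this is optimal for every partition and every
$n$, even for telling utility $1-\epsilon$ from utility $0$. For fixed $k$,
the exponent of $n$ is exactly $k+2$ under a stronger hypothesis. If the
leader is allowed an incentive of $\delta$ to deviate, the exponent becomes
$\Theta(\log s/\delta^2)$, where $s$ is the size of the largest part. In
particular, the two-element case has a polynomial-time approximation scheme
in this sense.
\end{abstract}

\section{Introduction}

Applications of game theory to security usually let the defender commit to a
mixed strategy, on the grounds that an attacker can watch her for a long time
before he acts~\cite{Tambe}. For two-player normal-form games, an optimal
commitment can be found by solving one linear program per action of the
attacker~\cite{CS06,vSZ}. If nothing can be watched, one is left with Nash
equilibrium, and finding the equilibrium that is best for the defender is
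NP-hard~\cite{GZ,CS08}.

Conitzer~\cite{Con16} introduced a model that spans these two extremes. The
defender's actions are partitioned into \emph{subsets of indistinguishable
strategies} (SISes), and the attacker sees only which SIS is used. The best
outcome that the defender can sustain is called a \emph{Stackelberg
equilibrium with limited observation} (SELO). Conitzer proved that it is
NP-hard to decide whether a SELO gives her positive utility, even when every
SIS has two elements, and asked which special cases can be solved
efficiently. We know of no later progress on this question. The known
hardness results thus concern two particular partitions, in games where both
players have many actions.

More is known for Nash equilibrium. Finding an equilibrium with small support
is W[2]-hard in the size of the support~\cite{EP}. When one player has few
actions, an equilibrium can be found in fixed-parameter time, provided that
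this player's payoffs take few distinct values~\cite{HHKW}. Near-optimal
approximate equilibria can be found in quasi-polynomial time by
sampling~\cite{Alt,LMM}, and under the Exponential Time Hypothesis (ETH) the
logarithmic exponent is needed, up to lower-order factors~\cite{BKW,DFS}.
Golowich~\cite{Gol} recently obtained nearly tight dependence on the error,
for free games under ETH and for approximate Nash equilibrium under
conjectures about PPAD.

In this paper, we classify all partitions. Let the game be $m\times n$, let
$k$ be $m$ minus the number of SISes, and let $s$ be the size of the largest
SIS. Our results are the following.
\begin{itemize}
\item A SELO can be computed in $\binom{n+k}{k}^{O(1)}$ times polynomial time
(Theorem~\ref{th:alg}). Conversely, for \emph{every} partition and
\emph{every} $n$, games of that shape encode 3SAT on
$\Omega(\log\binom{n+k}{k})$ clauses, with a gap of $1-\epsilon$ versus $0$
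(Theorem~\ref{th:main}, our main result). Under ETH, therefore, a class of
partitions is tractable if and only if $k$ is bounded on it.
\item For fixed $k$, the algorithm takes time $n^{k+2}$ times a polynomial in
the remaining parameters. The exponent cannot be below $k+1$ under Strong
ETH, or below $k+2$ under its $\forall\exists$ version
(Theorem~\ref{th:seth}).
\item If the defender may be left with a gain of $\delta$ from deviating
undetectably, then $n^{O(\log s/\delta^2)}$ linear programs suffice, however
large $k$ is (Theorem~\ref{th:ptas}). Under ETH this exponent is optimal up
to a constant factor (Theorem~\ref{th:apxhard}).
\end{itemize}
The algorithms use familiar tools, namely vertex enumeration and sampling.
Most of the work is in the matching lower bounds.

\section{Definitions and Basic Properties}

The model is that of~\cite{Con16}. The row player (she) has a set $R$ of $m$
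rows and the column player (he) has a set $C$ of $n$ columns. The payoffs
$u_1,u_2$ are rational numbers of at most $b$ bits. We write $x$ and $y$ for
the players' mixed strategies, and call a row or column \emph{used} if it has
positive probability. Also, $[K]=\{1,\dots,K\}$, and $\log$ is to base $2$.

\begin{definition}
Let $\cS$ be a partition of $R$ into SISes, and let $S(r)$ be the SIS
containing $r$. The \emph{deficiency} of $\cS$ is
$k=m-|\cS|=\sum_{S\in\cS}(|S|-1)$. We also put $s=\max_{S\in\cS}|S|$.
\end{definition}

\noindent\textbf{Example.} Suppose that the defender chooses one of $p$
visible deployments, and also whether to switch on a hidden sensor. Then
$s=2$ and $k=p$, which is the case shown to be hard in~\cite{Con16}. If the
sensor is available in just one deployment, then $s=2$ and $k=1$.

\begin{definition}
Let $g(r,y)=\max_{r'\in S(r)}u_1(r',y)-u_1(r,y)$ and
$G(x,y)=\sum_r x(r)g(r,y)$. A profile $(x,y)$ is \emph{$\delta$-feasible} if
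every used column is a best response to $x$ and $G(x,y)\le\delta$. It is
\emph{feasible} if it is $0$-feasible. A \emph{SELO} is a feasible profile
that maximizes $u_1$, and this maximum is the \emph{value} of the game.
\end{definition}

The number $G(x,y)$ is the most that the row player can gain without changing
the probability of any SIS. So the feasible profiles are those said
in~\cite{Con16} to have no undetectable beneficial deviations. They form a
compact set, which is nonempty by the next proposition, so a SELO exists.

\begin{proposition}\label{pr:mono}
A Nash equilibrium is feasible for every partition. A profile that is
$\delta$-feasible for $\cS$ is $\delta$-feasible for every refinement of
$\cS$.
\end{proposition}
\begin{proof}
Refining the partition cannot increase $g(r,y)$. With a single SIS, the
feasible profiles are exactly the Nash equilibria.
\end{proof}

Our reductions contain columns that are worthless to the row player and serve
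only to restrict her strategy. Such columns appear already in Conitzer's
reduction. It is convenient to treat them once and for all.

\begin{definition}
A \emph{design} is a game whose columns are divided into \emph{active}
columns and \emph{guards}, with $u_1$ specified only on the active columns.
In a profile of a design, $y$ must be supported on active columns, but best
responses are still taken among all columns. Given $\epsilon\in(0,1)$ and a
bound $W>0$ on $|u_1|$, the \emph{completion} of the design is the game in
which the row player gets $1-\epsilon/2+\epsilon u_1(r,c)/(2W)$ if $c$ is
active and $0$ if $c$ is a guard, and in which $u_2$ is mapped into $[0,1]$
by an increasing affine function.
\end{definition}

\begin{proposition}\label{pr:design}
(a) A Nash equilibrium of a design is a Nash equilibrium of its completion,
where it gives the row player at least $1-\epsilon$.
(b) If a $\delta$-feasible profile of the completion gives the row player at
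least $p>0$, then the design has a $2W\delta/(\epsilon p)$-feasible profile.
\end{proposition}
\begin{proof}
On active columns, both players' payoffs undergo increasing affine maps, and
hers land in $[1-\epsilon,1]$. This gives (a). For (b), let $(x,y)$ be the
profile. The active columns have total probability $p'\ge p$. Let $y'$ be $y$
conditioned on them. Its columns are still best responses to $x$. The payoff
difference between two rows against $y$ in the completion is
$p'\epsilon/(2W)$ times their difference against $y'$ in the design. So
$(x,y')$ is as required.
\end{proof}

We will describe the payoff of a column as an affine function of $x$. Its
entry in row $r$ is then the value of that function at the pure strategy $r$.
Payoffs of rows are described in the same way, as affine functions of $y$.
Rows that a construction does not mention have $u_1=0$ in the design. The
number of columns can be increased by duplicating a guard.

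Finally, we state our complexity assumptions, all for deterministic
algorithms. ETH says that for some $\kappa>0$, 3SAT on $M$ clauses cannot be
solved in time $O(2^{\kappa M})$~\cite{IP,IPZ}. Strong ETH (SETH) says that
there is no $\eta>0$ such that, for all $q$, satisfiability of $q$-CNF
formulas on $N$ variables can be decided in time
$O(2^{(1-\eta)N})$~\cite{IP}. The stronger $\forall\exists$-SETH says the
same, for each fixed $\lambda\in(0,1)$, about deciding the truth of the
sentence in which the first $\lceil\lambda N\rceil$ variables are quantified
universally and the rest existentially~\cite{BC,ABHS}.

\section{Computational Results}

We will use the standard estimate that, for $\mu=\min(n,k)\ge1$,
\begin{equation}\label{eq:binom}
2^\mu\le\Big(\frac{n+k}{\mu}\Big)^{\mu}\le\binom{n+k}{k}
\le\Big(\frac{e(n+k)}{\mu}\Big)^{\mu}.
\end{equation}
The algorithm rests on the fact that the column player needs only one column
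more than there are comparisons between indistinguishable rows.

\begin{theorem}\label{th:alg}
A SELO can be computed in time $\binom{n+k}{k}^{O(1)}\poly(m,n,b)$. For fixed
$k$, it can be computed in time $n^{k+2}\poly(m,b)$.
\end{theorem}
\begin{proof}
For a given $y$, the best $x$ that makes $(x,y)$ feasible, if there is one,
is found by a linear program. We maximize $u_1(x,y)$ over distributions $x$
on the rows with $g(r,y)=0$, subject to $u_2(x,c)\ge u_2(x,c')$ for all
$c\in\supp(y)$ and $c'\in C$. So it suffices to list candidates for $y$.

Let $(x^*,y^*)$ be a SELO. In each SIS $S$, fix a row $r_S$ that is best in
$S$ against $y^*$. Let $P$ be the polytope of distributions $y$ on
$\supp(y^*)$ that satisfy the $k$ comparisons
\[
u_1(r,y)\le u_1(r_S,y)\qquad(S\in\cS,\ r\in S\setminus\{r_S\}),
\]
with equality whenever $x^*(r)>0$. Then $y^*\in P$, and $(x^*,y)$ is feasible
for every $y\in P$. Since $u_1(x^*,\cdot)$ is linear, $(x^*,y)$ is a SELO for
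some vertex $y$ of $P$. Put $J=\supp(y)$. Being a vertex, $y$ is the unique
vector in $\mathbb R^J$ that has sum $1$ and satisfies a certain set of
$|J|-1$ comparisons with equality. In particular, $|J|\le k+1$. Let $U$ be
the set of rows that occur in these comparisons. The equalities say precisely
that any two rows of $U$ in the same SIS have equal payoffs. Hence $J$ and
$U$ determine $y$.

We try all $J\subseteq C$ with $|J|\le k+1$, and all sets $U$ of at most $2n$
rows from the non-singleton SISes, which contain at most $2k$ rows in total.
Whenever the linear system has a unique solution and that solution is
nonnegative, we solve the linear program. We output the best profile found.
There are at most $\binom{n+k+1}{k+1}\le(n+1)\binom{n+k}{k}$ choices of $J$.
By~\eqref{eq:binom} and $e^2<8$, there are at most
$\binom{2n+2k}{2k}\le\binom{n+k}{k}^5$ choices of $U$.

For fixed $k$ there are $O(n^{k+1})$ candidates. Each program has at most $m$
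variables and $O(n+m)$ constraints. The ellipsoid method solves it with
$\poly(m,b)$ separation queries~\cite{GLS}, and we answer each query by
scanning the constraints.
\end{proof}

The next theorem shows that this search cannot be substantially shortened,
whatever the partition and the number of columns.

\begin{theorem}\label{th:main}
There is an algorithm with the following behavior. It is given a partition
$\cS$ of $m$ rows with deficiency $k$, a number $n\ge1$, a rational
$\epsilon\in(0,1)$, and a 3-CNF formula $\varphi$ with at most
$\frac1{640}\log\binom{n+k}{k}$ clauses. In time polynomial in $m$, $n$ and
the length of $\epsilon$, it outputs an $m\times n$ game with payoffs in
$[0,1]$ such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, some Nash equilibrium gives the row player
at least $1-\epsilon$;
\item otherwise, every profile that is feasible for $\cS$ gives her $0$.
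\end{enumerate}
For fixed $\epsilon$, the payoffs have $O(\log(mn))$ bits.
\end{theorem}

The proof has three steps. We turn $\varphi$ into a problem about sums of
vectors, and then encode that problem once with few rows and once with few
columns. The first step is the grouping technique known from lower bounds for
$k$-SUM~\cite{PW,ALW}. Given vectors $w_{i,a}\in\mathbb Z^K$ for $i\in[K]$
and $a\in[D]$, a \emph{solution} is a choice of $a_1,\dots,a_K\in[D]$ with
$\sum_i w_{i,a_i}=0$.

\begin{lemma}\label{le:sum}
Let $D=2^L$, and let $\varphi$ be a 3-CNF formula with at most $KL/5$
clauses. In time $\poly(K,D)$ we can compute vectors $w_{i,a}$, with entries
of magnitude $O(D^2)$, that have a solution if and only if $\varphi$ is
satisfiable.
\end{lemma}
\begin{proof}
Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the equation
$\ell_1+\ell_2+\ell_3-1-z-z'=0$, where $z,z'$ are new $0/1$ variables. This
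gives at most $KL$ equations in at most $KL$ variables, and they are solvable
if and only if $\varphi$ is satisfiable. Divide the equations into $K$ groups
of at most $L$. In each group, replace the left sides $e_0,e_1,\dots$ by the
single expression $\sum_h4^he_h$. Each $e_h$ takes integer values in
$[-3,2]$, so this expression vanishes only if every $e_h$ does. We now have
$K$ affine equations. Pad the variables to $K$ blocks of $L$, and number the
assignments to each block by $[D]$. Let $w_{i,a}$ be the contribution of
block $i$ to the $K$ left sides under assignment $a$, counting the constant
terms with block~$1$.
\end{proof}

To make a mixed strategy select a single element of $[D]$, we use tangents to
a parabola. (Encoding each choice by a convex configuration in its own plane
is common in geometric hardness proofs; see~\cite{GKR}.) For real $a$, let
$F_a(\xi,\zeta)=2a\xi-a^2-\zeta$. Then
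\begin{align}
F_a(a',a'^2)&=-(a-a')^2,\label{eq:F1}\\
F_{a\pm1/2}(\xi,\zeta)-F_a(\xi,\zeta)&=\pm(\xi-a)-1/4.\label{eq:F2}
\end{align}
Let $D\ge2$ and $\Lambda=4KD^2$. We say that a design with some specified
disjoint pairs of rows \emph{represents} the vectors $w_{i,a}$ if two things
hold. First, if the vectors have a solution, the design has a Nash
equilibrium. Second, if the design has a feasible profile for a partition in
which each pair lies inside a SIS, the vectors have a solution.

\begin{lemma}\label{le:wide}
The vectors can be represented by a design with $2K$ pairs of rows, any
number of further rows, and at most $5KD$ columns.
\end{lemma}
\begin{proof}
The pairs are $\{p_i^+,p_i^-\}$ and $\{q_i^+,q_i^-\}$ for $i\in[K]$. Put
$\xi_i=\Lambda x(p_i^+)$ and $\zeta_i=\Lambda x(p_i^-)$. For each $i$, we add
the following $4D+1$ columns:
\begin{itemize}
\item for $a\in[D]$, an active column $(i,a)$ with payoff
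$F_a(\xi_i,\zeta_i)$;
\item for $a\in\{\frac12,\frac32,\dots,D+\frac12\}$, a guard with payoff
$F_a(\xi_i,\zeta_i)$;
\item for $a\in[D]$ and each sign, a guard with payoff
$F_a(\xi_i,\zeta_i)+1-\Lambda x(q_i^\pm)$.
\end{itemize}
Let $Y_i=\sum_a y(i,a)$ and $Y_{K+1}=Y_1$. The row player's payoffs are
\[
u_1(p_i^\pm,y)=\pm(Y_{i+1}-Y_i),\qquad
u_1(q_j^\pm,y)=\pm\sum_{i,a}y(i,a)\,w_{i,a}(j).
\]

Suppose that $a_1,\dots,a_K$ is a solution. Let $y$ be uniform on the columns
$(i,a_i)$. Then every row has payoff $0$. Choose $x$ with $\xi_i=a_i$ and
$\zeta_i=a_i^2$. This takes total probability at most $1/2$, and we spread
the rest evenly over the rows $q_i^\pm$, so that $\Lambda x(q_i^\pm)\ge1$.
By~\eqref{eq:F1}, every column has payoff at most $0$ and the used columns
have payoff $0$. So $(x,y)$ is a Nash equilibrium.

Conversely, let $(x,y)$ be feasible, and suppose that $(i,a)$ is used.
Comparing it with the guards at $a\pm\frac12$ gives $|\xi_i-a|\le1/4$,
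by~\eqref{eq:F2}. Hence no other column $(i,a')$ is used, and $p_i^+$ is
used. Comparing it with the last kind of guard shows that $q_i^+$ and $q_i^-$
are both used. Since $p_i^+$ must be at least as good as $p_i^-$, we get
$Y_{i+1}\ge Y_i$. So $Y_i>0$ implies $Y_{i+1}\ge Y_i$, and going around the
cycle shows that every $Y_i$ equals $1/K$. Thus $y$ is uniform on some
columns $(1,a_1),\dots,(K,a_K)$. For each $j$, the rows $q_j^+$ and $q_j^-$
are both used, so their payoffs are equal. This says that
$\sum_iw_{i,a_i}(j)=0$.
\end{proof}

\begin{lemma}\label{le:tall}
The vectors can be represented by a design with $2KD$ pairs of rows, any
number of further rows, and $7K+1$ columns.
\end{lemma}
\begin{proof}
The active columns are $c_0$, and $c_i,d_i$ for $i\in[K]$. All of them have
$u_2=0$. This time put $\xi_i=\Lambda y(c_i)$ and $\zeta_i=\Lambda y(d_i)$.
For each $i\in[K]$, $a\in[D]$ and sign, there is a row $(i,a,\pm)$ with
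payoff $F_a(\xi_i,\zeta_i)$. It is paired with a row of its own that has
payoff $F_{a\pm1/2}(\xi_i,\zeta_i)$. A guard with payoff $f(x)$ forces
$f(x)\le0$ whenever an active column is a best response. We use $5K$ guards
to force
\begin{align}
\textstyle\sum_a x(i,a,\pm)&\ge1/(2K)&&(i\in[K],\text{ both signs}),
\label{eq:mass}\\
\textstyle\sum_a a\,x(i,a,+)&\le\textstyle\sum_a a\,x(i,a,-)&&(i\in[K]),
\label{eq:mean}\\
\textstyle\sum_{i,a}x(i,a,+)\,w_{i,a}&=0.\label{eq:zero}
\end{align}

Suppose that $a_1,\dots,a_K$ is a solution. Let $x$ be uniform on the $2K$
rows $(i,a_i,\pm)$. Then every column has payoff $0$. Choose $y$ with
$\xi_i=a_i$ and $\zeta_i=a_i^2$, and put the remaining probability on $c_0$.
By~\eqref{eq:F1}, every row has payoff at most $0$ and the used rows have
payoff $0$. So $(x,y)$ is a Nash equilibrium.

Conversely, let $(x,y)$ be feasible. Then \eqref{eq:mass}--\eqref{eq:zero}
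hold, and~\eqref{eq:mass} holds with equality because the probabilities sum
to $1$. Fix $i$, and suppose that $(i,a,+)$ and $(i,a',-)$ are used.
Comparing each with its partner gives $a'-1/4\le\xi_i\le a+1/4$,
by~\eqref{eq:F2}. As $a$ and $a'$ are integers, $a'\le a$. So every index
used with sign $-$ is at most every index used with sign $+$.
By~\eqref{eq:mean}, the means of the two sets of indices are in the opposite
order. Therefore all these indices equal a single number $a_i$.
Now~\eqref{eq:zero} says that $a_1,\dots,a_K$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mu=\min(n,k)$ and $\nu=\max(n,k)$. If $\mu<16$, then $\varphi$ has
$O(\log(n+k))$ clauses. In that case we decide it by brute force, and output
a game whose payoffs are all $1$ or all $0$.

Otherwise, let $K=\lfloor\mu/16\rfloor\ge\mu/32$, and let $D=2^L$ be the
largest power of two with $8KD\le\nu$. Then $D>\nu/(16K)\ge\nu/\mu\ge1$, so
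$L\ge1$ and $(n+k)/\mu\le2D$. By~\eqref{eq:binom},
\[
\log\binom{n+k}{k}\le\mu\log(2eD)\le4\mu L\le128KL.
\]
So $\varphi$ has at most $KL/5$ clauses, and Lemma~\ref{le:sum} applies.

The SISes contain $\sum_S\lfloor|S|/2\rfloor\ge k/2$ disjoint pairs of rows.
If $n\ge k$, we use Lemma~\ref{le:wide}, which needs $2K\le k/2$ pairs and at
most $5KD\le n$ columns. If $n<k$, we use Lemma~\ref{le:tall}, which needs
$2KD\le k/2$ pairs and $7K+1\le n$ columns. We pad the design to $n$ columns
and output its completion. Both claims follow from
Proposition~\ref{pr:design}, with $\delta=0$. All entries of the design have
numerators and denominators bounded by $\poly(K,D)$.
\end{proof}

Taking $n=k$ and SISes of size two recovers Conitzer's theorem, with the gap
widened to $1-\epsilon$ versus $0$. We cannot take $\epsilon=0$ unless
$\mathrm{P}=\mathrm{NP}$. Indeed, if the row player gets her maximum payoff
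then $G=0$, so the value is $1$ exactly when it is $1$ under full commitment.

\begin{corollary}\label{co:eth}
Assume ETH.
\begin{enumerate}
\item[(a)] There are constants $c>0$ and $k_0$ such that, for every fixed
partition of deficiency $k\ge k_0$, a SELO cannot be computed in time
$O(n^{ck})$, even for payoffs of $O(\log n)$ bits. Hence a class of
partitions admits a polynomial-time algorithm if and only if its deficiency
is bounded.
\item[(b)] Consider any sequence of shapes $(\cS,n)$, indexed by $M$ and
computable in time $2^{o(M)}$, with $mn=2^{o(M)}$ and
$640M\le\log\binom{n+k}{k}=O(M)$. On games of these shapes, a SELO cannot be
computed in time $\binom{n+k}{k}^{o(1)}\poly(m,n,b)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), given a formula with $M$ clauses, apply Theorem~\ref{th:main} with
$\epsilon=1/2$ and $n=k\lceil2^{640M/k}\rceil$. The reduction takes time
$2^{O(M/k)}$, with an absolute constant in the exponent, and the supposed
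algorithm takes time $O(2^{640cM})$. Both are $O(2^{\kappa M})$ if $c$ is
small and $k_0$ is large. The ``if'' direction is Theorem~\ref{th:alg}. In
(b), the reduction and the algorithm together take time $2^{o(M)}$.
\end{proof}

With a single SIS, this says that the time needed to find the best Nash
equilibrium for one player is $\binom{m+n}{m}^{\Theta(1)}$, up to polynomial
factors, however unbalanced the game is. We also note that
Lemmas~\ref{le:wide} and~\ref{le:tall} accept arbitrary vectors. Deciding
whether $K$ lists of integers contain one entry each with sum zero is
W[1]-hard in $K$~\cite{DF,ALW}. So computing a SELO is W[1]-hard in $m$
(hence in $k$), and also in $n$.

\section{The Exact Exponent for Fixed Deficiency}

Corollary~\ref{co:eth} determines the exponent of $n$ up to a constant
factor. To remove that factor, we let the row player's strategy spell out a
whole truth assignment. This takes more rows, but they can be singletons and
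so add nothing to $k$.

A \emph{fractional solution} of a CNF formula $\psi$ assigns values
$z(\ell)\in[0,1]$ to the literals so that $z(\ell)+z(\neg\ell)=1$ and the
values in each clause sum to at least $1$. Suppose that $\psi$ has $N$
variables, and that we are given $K$ disjoint \emph{blocks} of variables,
which need not cover all of them. Suppose also that we are given a nonempty
set $T$ of \emph{test rows}, each with a vector $v_r\in\mathbb Q^K$ whose
coordinates sum to zero.

The \emph{formula design} has the rows in $T$, one row for each of the $2N$
literals, and any number of further rows. Put $z(\ell)=2Nx(\ell)$. For each
block $i$ and each assignment $a$ to it, there is an active column $(i,a)$.
Its payoff is $-\sum_\ell z(\ell)$, summed over the literals that $a$ makes
false. There are guards with payoffs
\[
0,\qquad \frac1{2|T|}-x(r),\qquad 1-z(\ell)-z(\neg\ell),\qquad
1-\sum_{\ell\in\Gamma}z(\ell),
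\]
for each $r\in T$, each variable $\ell$, and each clause $\Gamma$. Let
$Y_i=\sum_ay(i,a)$. A test row $r$ has payoff $\langle v_r,Y\rangle$, and all
other rows have payoff $0$.

\begin{lemma}\label{le:formula}
If $\psi$ is satisfiable, the formula design has a Nash equilibrium. In any
profile of the design in which the column player best-responds, each test row
has probability $1/(2|T|)$, and $z$ is a fractional solution that is integral
on every block $i$ with $Y_i>0$.
\end{lemma}
\begin{proof}
Given a satisfying assignment, put probability $1/(2|T|)$ on each test row
and $1/(2N)$ on each true literal. Let $y$ be uniform on the $K$ active
columns that agree with the assignment. All rows have payoff $0$, the used
columns have payoff $0$, and no column has more.

For the second claim, active columns never have positive payoff, and one
guard has payoff $0$. So every used column has payoff exactly $0$, which
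makes $z$ integral on its block, and no guard has positive payoff. The second
and third kinds of guard each demand total probability at least $1/2$, so
their inequalities are tight. The last kind gives the clause inequalities.
\end{proof}

\begin{theorem}\label{th:seth}
Fix $\eta>0$ and integers $s_1,\dots,s_t\ge2$, and let $k=\sum_j(s_j-1)$.
Consider games whose non-singleton SISes have exactly these sizes.
\begin{enumerate}
\item[(a)] If $k\ge1$ and SETH holds, a SELO cannot be computed in time
$n^{k+1-\eta}\poly(m,b)$.
\item[(b)] If $k\ge0$ and $\forall\exists$-SETH holds, a SELO cannot be
computed in time $n^{k+2-\eta}\poly(m,b)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $\eta<1$. Let $K=k+1$. Let $T$ consist of the rows of the
non-singleton SISes and one singleton row. Give the zero vector to one row in
each SIS of $T$. Give the remaining $k$ test rows the vectors
$e_1-e_K,\dots,e_k-e_K$, where the $e_i$ are the unit vectors. In a feasible
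profile of the formula design, all test rows are used, so those in the same
SIS have equal payoffs. Hence $Y_i=1/K$ for all $i$. By
Lemma~\ref{le:formula} and Proposition~\ref{pr:design}, the completion has
positive value if $\psi$ is satisfiable, and only if $\psi$ has a fractional
solution that is integral on all the blocks.

For (a), let $\psi$ be a $q$-CNF formula on $N$ variables, divided into $K$
blocks of size at most $\lceil N/K\rceil$. The value is positive if and only
if $\psi$ is satisfiable. We have $n\le2^{N/K}\poly(N)$ and $m,b=O(N)$, so
the supposed algorithm decides $\psi$ in time $2^{(1-\eta/K)N}\poly(N)$.

For (b), take $\lambda=K/(K+1)$. Let $\varphi$ be a $q$-CNF formula on $N$
variables, of which the first $\lceil\lambda N\rceil$ are universal. Divide
these into $K$ blocks of size $N/(K+1)+O(1)$. The formula $\psi$ has the
universal variables of $\varphi$, and a new variable $\omega_\Gamma$ for each
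clause $\Gamma$ of $\varphi$. Its clauses are:
\begin{itemize}
\item $\neg\omega_\Gamma\vee\neg\ell$, for each $\Gamma$ and each universal
literal $\ell$ in $\Gamma$;
\item for each assignment $\tau$ to the existential variables, the (possibly
empty) disjunction of those $\omega_\Gamma$ for which $\tau$ makes no literal
of $\Gamma$ true.
\end{itemize}
If the sentence is false, take an assignment to the universal variables that
shows this, and make $\omega_\Gamma$ true exactly when all universal literals
of $\Gamma$ are false. This satisfies $\psi$. Conversely, let $z$ be a
fractional solution of $\psi$ that is integral on the blocks. For each
$\tau$, some $\Gamma$ that $\tau$ does not satisfy has $z(\omega_\Gamma)>0$.
Then every universal literal $\ell$ of $\Gamma$ has $z(\ell)<1$, hence
$z(\ell)=0$. So $z$ shows that the sentence is false.

Thus the value is positive if and only if the sentence is false. Here
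$n\le2^{N/(K+1)}\poly(N)$ and $m,b\le\poly(N)$, so the supposed algorithm
decides the sentence in time $2^{(1-\eta/(K+1))N}\poly(N)$. In both parts,
the game can be written down within the stated time.
\end{proof}

Part (b) matches Theorem~\ref{th:alg}. For $k=0$, it says that the quadratic
dependence on $n$ of the usual algorithm for full commitment~\cite{CS06} is
necessary.

\section{Allowing Small Gains from Deviation}

Theorem~\ref{th:main} rules out any useful approximation of the value by
feasible profiles. But a defender may not care about a very small gain from
deviating. In this section, payoffs lie in $[0,1]$. A \emph{$\delta$-SELO} is
a $\delta$-feasible profile whose utility for the row player is at least the
value minus $\delta$. The column player must still best-respond exactly.

Under this relaxation, small SISes do help. We use the sampling argument of
Alth\"ofer~\cite{Alt} and Lipton, Markakis, and Mehta~\cite{LMM}. The new
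point is that $G$ is an average over SISes, so that no union bound over the
SISes is needed.

\begin{theorem}\label{th:ptas}
For rational $\delta\in(0,1)$, a $\delta$-SELO can be computed by solving at
most $n^{Q}$ linear programs of polynomial size, where
$Q=\lceil(1+\ln s)/\delta^2\rceil$.
\end{theorem}
\begin{proof}
Let $(x^*,y^*)$ be a SELO, and let $\hat y$ be the empirical distribution of
$Q$ independent draws from $y^*$. Put $\Delta_r=u_1(r,\hat y)-u_1(r,y^*)$.
This variable has mean zero, and by Hoeffding's lemma it is sub-Gaussian with
variance parameter $1/(4Q)$. Hence
$\E\max_{r\in S}\Delta_r\le\sqrt{\ln s/(2Q)}$ for each SIS $S$. If
$x^*(r)>0$, then $r$ is best in its SIS against $y^*$, so
$g(r,\hat y)\le\max_{r'\in S(r)}\Delta_{r'}-\Delta_r$. Also,
$u_1(x^*,\hat y)$ has standard deviation at most $1/(2\sqrt Q)$. Therefore
\[
\E\big[G(x^*,\hat y)+|u_1(x^*,\hat y)-u_1(x^*,y^*)|\big]
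\le\frac{\sqrt{(\ln s)/2}+1/2}{\sqrt Q}\le\sqrt{\frac{1+\ln s}{Q}}\le\delta.
\]
The columns used by $\hat y$ are best responses to $x^*$. So $(x^*,\hat y)$
is a $\delta$-SELO for some outcome of the draws. For each of the $n^Q$
outcomes, we maximize $u_1(x,\hat y)$ subject to $(x,\hat y)$ being
$\delta$-feasible, which is a linear program in $x$. We output the best
profile found.
\end{proof}

\noindent\textbf{Example continued.} With the hidden sensor, $s=2$, so
$n^{\lceil2/\delta^2\rceil}$ linear programs suffice, however many
deployments there are.

\medskip

For the lower bound, approximate incentives can force the column player to
use most blocks of the formula design, but not all of them. We therefore
protect the assignment with an erasure code. The next lemma is proved in the
appendix.

\begin{lemma}\label{le:code}
There are a constant $\alpha>0$ and a polynomial-time algorithm that turns a
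3-CNF formula $\varphi$ with $M$ clauses into a CNF formula $\psi$ with
$O(M)$ clauses and $N$ variables, $M\le N=O(M)$, with the following
properties. If $\varphi$ is satisfiable, so is $\psi$. If $\varphi$ is
unsatisfiable, every fractional solution of $\psi$ has more than $\alpha N$
non-integral variables.
\end{lemma}

\begin{theorem}\label{th:apxhard}
There are a constant $\beta>0$ and an algorithm that is given a 3-CNF formula
$\varphi$ with $M$ clauses and positive integers $t,B$ with $tB\le M$, and
outputs a game in which every SIS has size $2^t$. Its running time, and the
size of the game, are at most $2^{O(t+M/(tB))}\poly(M)$. Moreover:
\begin{enumerate}
\item if $\varphi$ is satisfiable, some Nash equilibrium gives the row player
at least $3/4$;
\item otherwise, every $(\beta/\sqrt B)$-feasible profile gives her less than
$1/4$.
\end{enumerate}
Consequently, under ETH there are constants $c,\delta_0>0$ such that, for
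every fixed $s\ge2$ and $\delta\in(0,\delta_0]$, no algorithm computes a
$\delta$-SELO in time $O((mn)^{c\log s/\delta^2})$ on games whose SISes have
size at most $s$.
\end{theorem}
\begin{proof}
Take $\psi$ from Lemma~\ref{le:code}. Divide all its variables into $K=tB$
blocks of size at most $\lceil N/K\rceil\le2N/K$, indexed by $[t]\times[B]$.
Let $H$ be a list of $O(B^2)$ vectors in $\{\pm1\}^B$ such that the
coordinates of a uniformly random member are unbiased and $4$-wise
independent. Such a list can be constructed in polynomial time~\cite{ABI}.
For $X=\langle h,Z\rangle$ with $h$ uniform in $H$ and $Z\in\mathbb R^B$, we
have $\E X^2=\|Z\|_2^2$ and $\E X^4\le3\|Z\|_2^4$. H\"older's inequality then
gives the fourth moment bound~\cite{Ber}
\begin{equation}\label{eq:moment}
\E|X|\ge\frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}\ge\frac{\|Z\|_2}{\sqrt3}
\ge\frac{\|Z\|_1}{\sqrt{3B}}
\end{equation}
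for $Z\ne0$; the final bound is trivial for $Z=0$.

For each $h\in H$, we create a SIS of test rows $(h,\theta)$, one for each
$\theta\in\{\pm1\}^t$. The vector of $(h,\theta)$ is
$(\theta_jh_l)_{j\in[t],\,l\in[B]}$, with its mean subtracted from every
coordinate. The literal rows, together with some padding rows, are grouped
arbitrarily into further SISes of size $2^t$. We output the completion of the
formula design, with $W=2$ and $\epsilon=1/4$. The bound on its size is
immediate, and the first claim follows from Lemma~\ref{le:formula} and
Proposition~\ref{pr:design}(a).

Suppose that $\varphi$ is unsatisfiable. Consider any profile of the design
in which the column player best-responds. By Lemmas~\ref{le:formula}
and~\ref{le:code}, more than $\alpha K/2$ blocks have $Y_i=0$. Let
$Z=Y-(1/K,\dots,1/K)$, and split it as $Z=(Z_1,\dots,Z_t)$ with
$Z_j\in\mathbb R^B$. The coordinates of $Z$ sum to zero, so
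$\|Z\|_1>\alpha$. Row $(h,\theta)$ has payoff
$\sum_j\theta_j\langle h,Z_j\rangle$. Over the SIS of $h$, this has average
$0$ and maximum $\sum_j|\langle h,Z_j\rangle|$. The row player spreads
probability $1/2$ evenly over the test rows, so by~\eqref{eq:moment},
\[
G(x,y)\ge\frac12\,\E_h\sum_j|\langle h,Z_j\rangle|
\ge\frac{\|Z\|_1}{2\sqrt{3B}}>\frac{\alpha}{4\sqrt B}.
\]
By Proposition~\ref{pr:design}(b), a $\delta$-feasible profile of the
completion with utility at least $1/4$ would yield a $64\delta$-feasible
profile of the design. So the second claim holds with $\beta=\alpha/256$.

For the consequence, let $\delta_0\le\min(\beta,1/2)$, and take
$t=\lfloor\log s\rfloor$ and $B=\lfloor\beta^2/\delta^2\rfloor$. A
$\delta$-SELO then reveals whether $\varphi$ is satisfiable. For fixed $s$
and $\delta$, both $mn$ and the time for the reduction are at most
$2^{O(M\delta^2/\log s)}\poly(M)$, with an absolute constant in the exponent.
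If $c$ and $\delta_0$ are small enough, the total time is $O(2^{\kappa M})$,
contradicting ETH.
\end{proof}

By Proposition~\ref{pr:mono}, both claims survive if SISes are merged. Taking
$B=1$ and $t=\lceil\sqrt M\rceil$ therefore excludes time
$(mn)^{o(\log(mn))}$ for a small constant $\delta$, even with a single SIS.
This bound is incomparable to those of~\cite{BKW,DFS}. Those hold even if
both players' incentives are relaxed, whereas ours loses no lower-order
factor in the exponent and needs no PCP theorem. Using a small family of sign
vectors to obtain a $1/\delta^2$ dependence is close in spirit to the
Hadamard-type construction of Golowich~\cite{Gol}.

\section{Conclusion}

Two different features of the partition govern the cost of partial
commitment. For exact solutions it is the deficiency $k$. The running time
$\binom{n+k}{k}^{O(1)}$ is achievable and, under ETH, necessary for every
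partition (Theorems~\ref{th:alg} and~\ref{th:main}). For fixed $k$, the
exponent of $n$ is $k+2$ under $\forall\exists$-SETH
(Theorem~\ref{th:seth}). When small gains from deviation are tolerated, it is
the size $s$ of the largest SIS, and the exponent is
$\Theta(\log s/\delta^2)$ (Theorems~\ref{th:ptas} and~\ref{th:apxhard}).

Several questions remain. From SETH alone, we have shown only that the
exponent is at least $k+1$. Theorem~\ref{th:seth} uses singleton rows whose
number grows with $n$, and we do not know the exact exponent when $m$ is
fixed as well. Theorem~\ref{th:apxhard} relies on exact best responses by the
column player, and it would be interesting to relax these too. Our lower
bounds concern optimal equilibria, so they do not answer the question
of~\cite{HHKW} whether \emph{some} Nash equilibrium can be found in time
$f(m)\poly(n)$. Finally, our results are for the worst case, and leave open
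the questions in~\cite{Con16} about random games.

\appendix
\section{Fractional Solutions Can Be Made Far from Integral}

We prove Lemma~\ref{le:code}. The code is an expander code~\cite{SS}, and the
relaxation of its parity checks is the one used in linear programming
decoding~\cite{FWK}.

\begin{proof}[Proof of Lemma~\ref{le:code}]
We use the following result of Capalbo, Reingold, Vadhan, and
Wigderson~\cite{CRVW}. There are constants $d$ and $\alpha>0$ such that, for
every sufficiently large power of two $N$, one can construct in time
$\poly(N)$ a bipartite multigraph with $N$ left vertices of degree $d$ and
$N/2$ right vertices, in which every set $A$ of at most $\alpha N$ left
vertices has at least $3d|A|/4$ neighbors. Take the least such $N$ that is at
least $12M$.

If such a set $A$ is nonempty, then some right vertex has exactly one edge to
$A$, since otherwise $A$ would have at most $d|A|/2$ neighbors. This remains
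true when right vertices are split. Split each of them into as few vertices
of degree at most $4d$ as possible. This leaves at most $N/2+dN/(4d)=3N/4$
right vertices.

Regard the left vertices as Boolean variables. Regard each right vertex as a
check that the variables at the ends of its edges sum to $0$ modulo $2$. The
solutions form a linear space of dimension at least $N/4\ge3M$. So Gaussian
elimination finds $3M$ variables on which every assignment extends to a
solution. Identify the variables of $\varphi$ with some of these. The formula
$\psi$ consists of the clauses of $\varphi$ and, for each check and each
assignment to its variables that violates it, the clause that excludes this
assignment. There are $O(M)$ clauses, and $\psi$ is satisfiable if $\varphi$
is.

Let $z$ be a fractional solution of $\psi$ whose set $A$ of non-integral
variables has size at most $\alpha N$. Suppose that $A$ is nonempty. Then
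some check has exactly one edge to $A$, say to the variable $f$. Give the
other variables of the check their values under $z$, and give $f$ the value
that violates the check. In the clause that excludes this assignment, the
literal of $f$ has value less than $1$ under $z$, and all other literals have
value $0$. This is a contradiction. So $z$ is integral, and it satisfies
$\varphi$.
\end{proof}

\end{document}
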